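# The fermionic potential of the SMEFT from asymptotically safe gravity, to all orders in the fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asymptotically safe gravity induces fermionic self-interactions. Its predictive power for the Standard Model Effective Field Theory (SMEFT) depends on whether they are irrelevant. Eichhorn, Gessner and Ray recently studied this question for the four-fermion couplings of four Weyl fermions. Within the same gravitational truncation, we treat $N$ Weyl fermions with all derivative-free interactions, of any order and flavor structure, and obtain every critical exponent of the shifted Gaussian fixed point in closed form. For $4\le N\le49$, which includes the Standard Model, we prove that the fixed point extends uniquely to all orders and that every interaction of six or more fermions is more irrelevant than its canonical dimension indicates. This holds for all dimensionless Newton couplings $g>0$ and cosmological constants $\lambda<1/2$. The 2751 four-fermion couplings of the SMEFT share four exponents, with multiplicities 1, 44, 1782 and 924. We determine exactly when each is positive. None is if $\lambda\ge-2.45$ or if $g\le900$.

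## 1 Introduction

If the Standard Model (SM) is valid up to the Planck scale, its higher-order interactions are set by quantum gravity. In asymptotic safety [1, 2], reviewed in [3], the ultraviolet (UV) is governed by an interacting fixed point of the Renormalization Group (RG). A Wilson coefficient is predicted if it belongs to an irrelevant direction of that fixed point. A relevant direction gives a free parameter, which need not be Planck-scale suppressed. The critical exponents therefore decide whether the ordering of the SMEFT by mass dimension survives.

For fermions, Eichhorn and Gies [4] showed that metric fluctuations induce four-fermion interactions without breaking chiral symmetry. Meibohm and Pawlowski [5] extended this to general regulators. Eichhorn and Held [6] argued that the induced interactions have the symmetry of the kinetic terms. The free fixed point thus turns into a maximally symmetric *shifted Gaussian fixed point* (SGFP). Eichhorn and Ray [7] found that the direct gravitational anomalous dimension is the same for all four-fermion operators. Their result does not contain the feedback of the induced interaction.

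The closest work is that of Eichhorn, Gessner and Ray [8]. They included this feedback for one generation of colorless quarks, i.e., four Weyl fermions with seven couplings after fixing a phase. They identified the $\mathrm U(N)$ symmetry of the SGFP and found that one coupling, $c_{quqd}$, becomes relevant at strong gravitational coupling. From this example they conjectured a classification of the dimension-six SMEFT.

Two gaps remain. First, the SM has 45 Weyl fermions and 2751 real four-fermion couplings. Second, these studies stop at fourth order in the fields, although gravity induces higher orders too [5]. Power counting does not settle the fate of these orders. The canonical dimension of an $n$-fermion operator grows like $n$, whereas its anomalous dimension can grow like $n^2$. The same competition is known from high-gradient operators in sigma models [9]. We therefore ask:

1. Does the SGFP exist to all orders in the fermion fields, and can an interaction of higher order become relevant?
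2. Which of the four-fermion couplings of the full SMEFT can become relevant, and at which gravitational couplings?

We answer both questions analytically, within the truncation specified below. Sec. 2 introduces the operators and the method. Sec. 3 gives the beta functions, the fixed point and its spectrum. Sec. 4 concerns light fermions, and Sec. 5 classifies the SMEFT coefficients. We conclude in Sec. 6. The appendices derive the beta functions and compare them with earlier results.

## 2 Prerequisites

### 2.1 Derivative-free fermion operators

We write all fermions as left-handed fields $\psi_{i\alpha}$, $i=1,\dots,N$, with conjugates $\bar\psi_{i\dot\alpha}$. The SM has $\psi=(q,u^c,d^c,l,e^c)$ in three generations, so $N=45$. Right-handed neutrinos give $N=48$.

A derivative-free interaction is a Lorentz scalar in the Grassmann algebra generated by these $4N$ variables. Working in this algebra takes all Fierz identities into account. An operator has *type* $(a,b)$ if it contains $a$ fields $\psi$ and $b$ fields $\bar\psi$. Its order is $n=a+b$ and its mass dimension is $3n/2$. Lorentz invariance and the Pauli principle require $a=2r$ and $b=2s$ with $0\le r,s\le N$.

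The Lorentz scalars made from $2r$ fields $\psi$ form the $\mathrm U(N)$ representation whose Young diagram has two columns of height $r$ [10]. The operators of type $(2r,2s)$ therefore form a product of two rectangular representations. By the Littlewood–Richardson rule (see [11] for the rectangular case), this product contains exactly once each of the highest weights

$$
\big(2^{\,r-j},\,1^{\,j-l},\,0^{\,N-r-s+2l},\,(-1)^{j-l},\,(-2)^{s-j}\big),\qquad \max(0,r+s-N)\le l\le j\le\min(r,s), \tag{2.1}
$$

and no others. Exponents denote repeated entries. At order four the only singlet is $J^2=J_\mu J_\mu$, where $J_\mu=\bar\psi_i\bar\sigma_\mu\psi_i$.

### 2.2 Methodology: Functional Renormalization Group

We use the Wetterich equation [12] in Euclidean signature,

$$
\partial_t\Gamma_k=\tfrac12\,\tilde\partial_t\,\mathrm{STr}\ln\big(\Gamma_k^{(2)}+R_k\big),\qquad t=\ln k, \tag{2.2}
$$

where $\tilde\partial_t$ acts only on the regulator. The gravitational setup is that of [8]: the Einstein–Hilbert action, a linear split of the metric about flat space, and Landau gauge with $\beta=0$. Wave-function renormalizations are neglected. The Litim regulator [13] replaces $p_\mu$ in the inverse propagators by

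$$
P_\mu=p_\mu/x,\qquad x=\min(|p|/k,\,1).
$$

We treat $g=G_Nk^2>0$ and $\lambda=\Lambda/k^2<1/2$ as parameters. At vanishing fermion fields the Hessian does not contain the fermionic self-interactions, so they do not enter the flow of $g$ and $\lambda$. The exponents below are thus also exponents of the coupled system. We abbreviate

$$
z=1-2\lambda>0,\qquad v_4=\frac1{32\pi^2}.
$$

## 3 Multi-fermion interactions with quantum gravity

### 3.1 Action and beta functions

The matter part of our truncation is

$$
\Gamma_k^{\rm F}=\int \mathrm d^4x\sqrt{\det g_{\mu\nu}}\,\Big[\tfrac{\mathrm i}{2}\big(\bar\psi_i\bar\sigma^\mu\nabla_\mu\psi_i-\nabla_\mu\bar\psi_i\,\bar\sigma^\mu\psi_i\big)+U_k(\psi,\bar\psi)\Big]. \tag{3.1}
$$

Here $U_k$ is the most general Lorentz scalar with terms of order $4\le n\le4N$. No internal symmetry is imposed. Fermionic local potentials have been studied without gravity, e.g., in [14, 15].

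We write the dimensionless potential as $u=\sum_nu_n$ and project Eq. (2.2) on constant fields. Apps. A and B show that

$$
\partial_tu_4=(2+gL_4)\,u_4+v_4\,\mathcal B(u_4,u_4)-\frac{5g^2}{8z^3}J^2, \tag{3.2}
$$

$$
\partial_tu_n=\big(\tfrac32n-4+gL_n\big)u_n+2v_4\,\mathcal B(u_4,u_n)+F_n(u_4,\dots,u_{n-2}),\qquad n\ge6. \tag{3.3}
$$

The symmetric bilinear map $\mathcal B$ is the fermion bubble. The $F_n$ are polynomials in the lower couplings, with coefficients that are regular for $z>0$. Both are $\mathrm U(N)$-covariant. The explicit form of $F_n$ will not be needed.

The direct gravitational contribution depends only on the order of the operator:

$$
L_n=\frac{m_n(z)}{\pi z^2},\qquad m_n(z)=\frac52+\frac{3z^2\big[10n^2-66n+40+n(5n-21)z\big]}{40(2z+1)^2}. \tag{3.4}
$$

In particular,

$$
m_4=\frac52-\frac{3z^2(z+16)}{10(2z+1)^2}. \tag{3.5}
$$

The induced interaction acts through $\mathcal K=2\mathcal B(J^2,\cdot)$. This operator preserves the type $(a,b)$ and is hermitian in the Fock inner product. We show in App. B that

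$$
\mathcal K=4\mathcal E-2(a-b)^2-4n,\qquad \mathcal E\ge0, \tag{3.6}
$$

and that its eigenvalue on the representation (2.1) is

$$
\kappa=4j\Big(N-\frac n2+j+3\Big)+4l\Big(N-\frac n2+l+1\Big)-2(a-b)^2-4n. \tag{3.7}
$$

### 3.2 The shifted Gaussian fixed point and its spectrum

Let $N\ge2$. For $J^2$ we have $a=b=2$ and $j=l=1$, so $\kappa=8(N-1)$. The line $u_4=cJ^2$ is therefore invariant. With $y=v_4c$, Eq. (3.2) becomes

$$
\partial_ty=Dy+4(N-1)y^2-\Omega,\qquad D=2+gL_4,\qquad \Omega=\frac{5g^2}{256\pi^2z^3}. \tag{3.8}
$$

The SGFP is the positive root, which vanishes as $g\to0$:

$$
y_*=\frac{\sqrt{D^2+16(N-1)\Omega}-D}{8(N-1)}. \tag{3.9}
$$

At each higher order, the fixed-point equation is linear:

$$
\mathcal A_nu_{n*}=-F_n(u_{4*},\dots,u_{n-2\,*}),\qquad \mathcal A_n=\tfrac32n-4+gL_n+y_*\mathcal K. \tag{3.10}
$$

If all $\mathcal A_n$ with $n\ge6$ are invertible, this recursion has a unique solution. By covariance, that solution is $\mathrm U(N)$-invariant. The recursion ends at $n=4N$, so there is no question of convergence.

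The stability matrix is block triangular, with diagonal blocks $\mathcal A_4,\mathcal A_6,\dots,\mathcal A_{4N}$. The critical exponents are minus its eigenvalues, and $\theta>0$ means relevance. The complete spectrum is thus

$$
\boxed{\;\theta=4-\tfrac32n-gL_n-\kappa\,y_*\;} \tag{3.11}
$$

with $L_n$, $\kappa$ and $y_*$ from Eqs. (3.4), (3.7) and (3.9).

Both corrections to canonical scaling can be of order $n^2$. The term $gL_n$ pushes operators of high order towards irrelevance. For operators of type $(n,0)$, however, $\kappa=-2n(n+2)$, and the induced interaction pushes them towards relevance. We now show that the first effect is the larger one.

### 3.3 Irrelevance of all interactions beyond dimension six

**Result 1.** *Let $g>0$. Assume either $4\le N\le49$ and $\lambda<1/2$, or $N\ge4$ and $\lambda\le19/40$. Then the SGFP extends uniquely to a fixed point of the full potential, and every critical exponent of order $n\ge6$ obeys*

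$$
\theta<4-\tfrac32n\le-5. \tag{3.12}
$$

*Proof.* It suffices to show Eq. (3.12) for the numbers (3.11), since the $\mathcal A_n$ are then invertible. With $Z=\pi z^2y_*/g>0$, the claim reads $m_n+\kappa Z>0$.

*Step 1: the most dangerous operators.* Eq. (3.6) gives $-\kappa\le2(a-b)^2+4n$. For $n\le2N$ this is at most $2n(n+2)$.

For $n\ge2N$ the Pauli principle gives $|a-b|\le4N-n$. The function $2(4N-n)^2+4n$ is convex, and a comparison of the endpoints shows that its maximum on $[2N,4N]$ lies at $n=2N$. Moreover, $m_n$ increases with $n$ for $n\ge4$. It is therefore enough to prove

$$
m_n>2n(n+2)\,Z\qquad\text{for even } n \text{ with } 6\le n\le2N. \tag{3.13}
$$

*Step 2: bounds on the induced coupling, uniform in $g$.* The fixed-point condition for Eq. (3.8) is

$$
4(N-1)Z^2+\Big(\frac{2\pi z^2}{g}+m_4\Big)Z=\frac{5z}{256}.
$$

Define $\Phi(Y)=12Y^2+m_4Y-5z/256$. Since $N\ge4$, we have $\Phi(Z)<0$. The polynomial $\Phi$ has exactly one positive root. Hence any $Y>0$ with $\Phi(Y)>0$ exceeds $Z$.

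We use two such values. First,

$$
\Phi\Big(\frac z{80}\Big)=\frac{3z\,\big[z(8z^2-12z+104)+25\big]}{6400\,(2z+1)^2}>0.
$$

Second, Eq. (3.5) implies $m_4>\frac{13}{10}-\frac{3z}{40}$, and therefore

$$
96\,\Phi\Big(\frac{z+3/2}{96}\Big)>\frac{8z^2-50z+357}{160}>0.
$$

Both quadratics are positive because their discriminants are negative. Thus

$$
Z<\frac z{80},\qquad 96Z<z+\frac32. \tag{3.14}
$$

*Step 3: $n=6$.* From Eq. (3.4),

$$
m_6-z-\frac32=\frac{z^3+6z^2+60z+20}{20(2z+1)^2}>0.
$$

Together with the second bound in Eq. (3.14), this gives $m_6>96Z$.

*Step 4: $n\ge8$.* By the first bound in Eq. (3.14), it suffices that $Q_n=(2z+1)^2\,[40m_n-n(n+2)z]$ is positive. Expanding,

$$
\begin{aligned}
Q_n&=100+(400-n^2-2n)z+(26n^2-206n+520)z^2+n(11n-71)z^3\\
&=\big[10-5(n-4)z\big]^2+n(98-n)z+(n^2-6n+120)z^2+n(11n-71)z^3 .
\end{aligned}
$$

For $8\le n\le98$, every term in the second line is non-negative and the last two are positive. This covers $N\le49$ for all $z>0$.

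If $\lambda\le19/40$, then $z\ge1/20$. The coefficient of $z^2$ in the first line is positive. The two middle terms of that line therefore sum to at least $z(6n^2-246n+8520)/20$, which is positive for every $n$. This covers all $N\ge4$. ∎

In this range of parameters, no interaction of six or more fermions can limit the existence of the SGFP or provide a relevant direction.

### 3.4 Stability trading among four-fermion interactions

At $n=4$, Eqs. (2.1) and (3.7) give four classes of operators. We write $\nu=4(N-1)-\kappa$.

| Class $R$ | Type | $(j,l)$ | $\kappa_R$ | $\nu_R$ |
|---|---|---|---|---|
| $1$: singlet | $(2,2)$ | $(1,1)$ | $8(N-1)$ | $-4(N-1)$ |
| $A$: adjoint | $(2,2)$ | $(1,0)$ | $4(N-2)$ | $4$ |
| $T$: traceless | $(2,2)$ | $(0,0)$ | $-16$ | $4(N+3)$ |
| $W$: single chirality | $(4,0)$, $(0,4)$ | $(0,0)$ | $-48$ | $4(N+11)$ |

Since $\theta_R=-D-\kappa_Ry_*$ and $y_*>0$, the exponents are strictly ordered and have fixed relative spacings:

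$$
\theta_1<\theta_A<\theta_T<\theta_W,\qquad (\theta_A-\theta_1):(\theta_T-\theta_A):(\theta_W-\theta_T)=N:(N+2):8. \tag{3.15}
$$

**Result 2.** *Let $N\ge2$, $g>0$ and $\lambda<1/2$. The singlet is always irrelevant. The class $R\in\{A,T,W\}$ is relevant if and only if*

$$
g\,\big[\xi_R\sqrt z-m_4(z)\big]>2\pi z^2, \tag{3.16}
$$

*where*

$$
\xi_W=\frac{3\sqrt5}{2\sqrt{N+11}},\qquad \xi_T=\frac{\sqrt5}{2\sqrt{N+3}},\qquad \xi_A=-\frac{\sqrt5\,(N-2)}{8}.
$$

*Proof.* At the fixed point, $D=\Omega/y_*-4(N-1)y_*$. Hence $\theta_R=\nu_Ry_*-\Omega/y_*$, which is negative for the singlet.

For the other classes, $\theta_R>0$ is equivalent to $y_*>\sqrt{\Omega/\nu_R}$. At fixed $\Omega$, $D$ is a strictly decreasing function of $y_*$. The condition is therefore equivalent to $D<-\kappa_R\sqrt{\Omega/\nu_R}$. Inserting $D$ and $\Omega$ gives Eq. (3.16) with $\xi_R=-\sqrt5\,\kappa_R/(16\sqrt{\nu_R})$. ∎

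We define $g_R=2\pi z^2/(\xi_R\sqrt z-m_4)$ where the denominator is positive, and $g_R=\infty$ elsewhere. Results 1 and 2 combine to a sharp statement: *in the range of Result 1, every direction of the fermionic potential has $\theta<0$ if and only if $g<g_W$.* Because $\xi_W$ decreases with $N$, additional fermions enlarge this region of the $(g,\lambda)$-plane.

## 4 Light fermions to all orders in the fields

Refs. [4–6, 8] use a divergence of the four-fermion couplings as the signal of condensation. One may ask whether a higher coupling could diverge while the four-fermion couplings stay finite. Eq. (3.3) excludes this and has two further consequences.

Let $g(t)>0$ and $\lambda(t)<1/2$ be continuous. Given the lower couplings, Eq. (3.3) is a linear differential equation for $u_n$. By induction on $n$, all $u_n$ are finite on any compact interval of $t$ on which $u_4$ is finite.

Next, start from $u_4=cJ^2$ with $c\ge0$ and flow towards the infrared (IR), with $\tau=-t$. Eq. (3.8) gives

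$$
\partial_\tau y=\Omega-Dy-4(N-1)y^2.
$$

Since $\Omega>0$, $y$ cannot become negative. It is bounded above by the solution of the linear equation obtained by dropping the last term. Thus no coupling of any order diverges at finite RG time, along any regular gravitational trajectory.

Finally, hold $g$ and $\lambda$ fixed in the range of Result 1, and suppose that $u_4\to u_{4*}$ as $\tau\to\infty$. If all orders below $n$ converge, then $\delta_n=u_n-u_{n*}$ satisfies

$$
\partial_\tau\delta_n=-\big(\mathcal A_n+o(1)\big)\delta_n+o(1).
$$

The operator $\mathcal A_n$ is hermitian with eigenvalues above 5, so Grönwall's inequality gives $\delta_n\to0$. The basin of attraction of the SGFP is therefore determined by the four-fermion couplings alone. The higher couplings may have arbitrarily large initial values.

## 5 Ordering principle for the fermionic SMEFT coefficients

### 5.1 UV regime: four exponents for 2751 couplings

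The SM gauge group is a subgroup of $\mathrm U(45)$. Gauge-invariant potentials therefore form an invariant subspace of the flow, which contains the SGFP. As in [8], we consider the fixed point with vanishing gauge and Yukawa couplings. The multiplicity of an exponent is then the number of gauge singlets in its representation.

The Warsaw basis [16] has 2751 real four-fermion coefficients for three generations [17, 18]. They are distributed as follows.

- **Class $W$.** In left-handed notation, $O_{quqd}^{(1,8)}$, $O_{lequ}^{(1,3)}$, $O_{duu}$ and $O_{qqq}$ are the operators of type $(4,0)$ or $(0,4)$. The first five have 81 complex coefficients each, and $O_{qqq}$ has 57. This gives $2(5\cdot81+57)=924$ real couplings.
- **Class $A$.** These operators are $J_\mu\,\bar\psi\bar\sigma_\mu X\psi$ with $X$ hermitian and traceless. Gauge invariance leaves one $3\times3$ block for each of $q,u^c,d^c,l,e^c$. This gives $5\cdot9-1=44$ couplings.
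- **Class $T$.** Removing the singlet as well leaves $2751-924-44-1=1782$ couplings. They include all components of $O_{ledq}$, $O_{duq}$ and $O_{qqu}$.

| Class | Multiplicity | Exponent for $N=45$ |
|---|---|---|
| $1$ | 1 | $-D-352\,y_*$ |
| $A$ | 44 | $-D-172\,y_*$ |
| $T$ | 1782 | $-D+16\,y_*$ |
| $W$ | 924 | $-D+48\,y_*$ |

The number of relevant directions in the entire fermionic potential of the SMEFT can thus only be 0, 924, 2706 or 2750.

### 5.2 IR regime: predictions and free parameters

**Result 3.** *For $45\le N\le49$, all derivative-free fermionic interactions are irrelevant at the SGFP in each of the following cases:*

- *$-2.45\le\lambda<1/2$, with arbitrary $g>0$;*
- *$0<g\le900$, with arbitrary $\lambda<1/2$.*

*For $N=45$, the statement becomes false if $-2.45$ is replaced by $-2.5$, or $900$ by $906$.*

*Proof.* By Result 1, Eq. (3.15) and the monotonicity of $\xi_W$, we only need to consider class $W$ at $N=45$. Set $H(z)=\xi_W\sqrt z-m_4(z)$, with $\xi_W=0.44821\ldots$

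By Eq. (3.5), $H$ is increasing. We have $H(5.9)\approx-0.0154$ and $H(6)\approx0.0038$. This proves both claims about $\lambda$.

For the claims about $g$ we may assume $z>5.9$. Partial fractions give

$$
-m_4=\frac3{40}\Big[z+15-\frac{61}{2(2z+1)}+\frac{31}{2(2z+1)^2}\Big]-\frac52,
$$

so $H$ is concave for $z\ge1$. It therefore lies below its tangent at $z=11$, where $H\approx0.83929$ and $H'\approx0.15084$. Hence $H<0.151z-0.819$, and

$$
\frac{H(z)}{z^2}<\frac{0.151^2}{4\cdot0.819}<0.00697<\frac{2\pi}{900}.
$$

Eq. (3.16) then gives $g_W>900$. At $z=11$, on the other hand, $g_W=242\pi/H(11)<906$. ∎

For comparison, the fixed-point values with SM matter quoted in [7] are $g\approx3.3$ and $\lambda\approx-4.5$. At this $\lambda$ we find $g_W\approx916$. In the region of Result 3, the fermionic potential adds no free parameter to the IR theory at any mass dimension.

We can now assess the four-fermion part of the conjecture in [8]. It states that the induced operators remain irrelevant, while the others may become relevant.

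First, the mechanism found there persists in the SMEFT, but it is harder to trigger. At $\lambda=-2$, for instance, the toy model has $g_W\approx213$, whereas the SM has no threshold at all. Moreover, Eq. (3.15) gives $\theta_1/\theta_T=(N+5)/4$ whenever $\theta_W=0$. This ratio is $2.25$ in the toy model and $12.5$ in the SM. With SM matter, the remaining exponents cannot all be close to $-2$ at the threshold.

Second, $c_{quqd}$ never becomes relevant alone. All 924 couplings of class $W$ cross together, including the 276 real coefficients of the proton-decay operators $O_{qqq}$ and $O_{duu}$. If this mechanism makes $c_{quqd}$ a free parameter, the absence of proton decay is no longer a prediction. Conversely, the conclusion of [7] that these operators are irrelevant survives the feedback of the induced interaction precisely for $g<g_W$.

Third, the protection of induced operators applies only to the combination $J^2$. The individual Warsaw operators with non-zero fixed-point values, underlined in [8], are the 120 products $J_f\cdot J_{f'}$ of the number currents of the 15 SM multiplets. They span the type-$(2,2)$ invariants under independent unitary rotations of each multiplet, so $\mathcal K$ preserves their span. It contains the singlet, 14 adjoint directions and hence 105 directions of class $T$.

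Since $-m_4\sim3z/40$ at large $z$, both $g_T$ and $g_A$ are finite for sufficiently negative $\lambda$. For example, $g_T\approx3.1\times10^3$ at $\lambda=-10$. Read as a statement about individual induced operators, the conjecture is therefore true for $g<g_T$ and false for $g>g_T$. Such couplings lie far outside the regime in which we would trust the truncation quantitatively.

## 6 Conclusions and outlook

We have determined the complete spectrum of the SGFP on derivative-free fermionic interactions, Eq. (3.11). For SM matter, the fixed point exists to all orders in the fields throughout the gravitational parameter space. Gravity makes every interaction of six or more fermions more irrelevant than it is canonically. A relevant direction can arise only at dimension six, and only for $\lambda<-2.45$ and $g>900$.

These statements are exact within the truncation (3.1). It omits derivative interactions, non-minimal couplings, higher-curvature terms and anomalous dimensions, and it is Euclidean. The numerical thresholds depend on these choices and on the gauge and regulator.

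Two features are less sensitive. The spacings in Eq. (3.15) do not depend on the regulator shape functions, which enter only through $D$ and $y_*$. In addition, a fermion anomalous dimension $\eta_\psi\ge-1$ can be included in the scaling term, with the threshold functions unchanged. The 2 in $D$ then becomes $2+2\eta_\psi\ge0$. The proof of Result 1 still applies and gives $\theta<4-\frac n2(3+\eta_\psi)<0$ for $n\ge6$.

A natural next step is a fixed point with non-zero hypercharge or top Yukawa coupling. Either would break $\mathrm U(45)$ and split the degeneracies found here.

## A Gravitational contributions

We expand about constant fermion fields, $\psi=\psi_0+\chi$. In our gauge only the transverse traceless (TT) mode and the trace mode of the metric couple to the matter flow [6, 7]. We therefore set $g_{\mu\nu}=(1+\phi)\delta_{\mu\nu}+h^{\rm TT}_{\mu\nu}$. To second order,

$$
\sqrt{\det g_{\mu\nu}}=(1+\phi)^2-\tfrac14h^{\rm TT}_{\mu\nu}h^{\rm TT}_{\mu\nu}.
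$$

The regulated quadratic Einstein–Hilbert action has the density

$$
\frac{1}{64\pi G_N}h^{\rm TT}_{\mu\nu}(P^2-2\Lambda)h^{\rm TT}_{\mu\nu}-\frac1{32\pi G_N}\phi\,(3P^2-4\Lambda)\,\phi .
$$

**TT mode.** This mode does not mix with $\chi$ or $\phi$. Any mixed term would contract $h^{\rm TT}_{\mu\nu}$ with $p_\mu$, with $\delta_{\mu\nu}$ or with an antisymmetric tensor. The spin connection contributes

$$
\pm\frac{\mathrm i}{16}\,\varepsilon_{\mu\nu\rho\sigma}J_\sigma\,h^{\rm TT}_{\kappa\mu}\partial_\nu h^{\rm TT}_{\kappa\rho},
$$

where the sign depends on the orientation and drops out. The TT kernel is thus proportional to

$$
P^2-2\Lambda-16\pi G_NU+\mathcal V,\qquad \mathcal V=\pm2\pi\mathrm i\,G_N|p|\,J_\perp\!\cdot\Sigma .
$$

Here $J_\perp$ is the part of $J$ transverse to $p$, and $\Sigma$ are the spin-2 generators of transverse rotations. We have $\mathrm{tr}\,\mathcal V=0$ and $\mathrm{tr}\,\mathcal V^2=-40\pi^2G_N^2p^2J_\perp^2$.

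**Trace mode.** For $g_{\mu\nu}=(1+\phi)\delta_{\mu\nu}$, the fermion kinetic term is the flat kinetic term of $(1+\phi)^{3/4}\psi$. Let $K=-\bar\sigma\cdot p$. Including the regulator, its quadratic part is

$$
\bar\chi\,\frac Kx\,\chi+\frac34\big(\phi\,\bar\psi_0K\chi+\bar\chi K\psi_0\,\phi\big).
$$

Terms of the form $\phi(-p)\phi(p)\,\bar\psi_0K\psi_0$ times a function of $|p|$ are odd in $p$ and vanish. The mixing is therefore removed by the substitution

$$
\chi=\chi'-\tfrac34x\,\phi\,\psi_0,\qquad \bar\chi=\bar\chi'-\tfrac34x\,\phi\,\bar\psi_0,
$$

which has unit superdeterminant. Afterwards, the background enters the $(\phi,\chi')$ block only through $(1+\phi)^2U(\psi_0+\chi'-\frac34x\phi\psi_0)$, with the conjugate argument understood.

At $\chi'=0$, homogeneity turns the order-$n$ term into $(1+\phi)^2(1-\frac34x\phi)^n\,U_n(\psi_0)$. The coefficient of $\phi^2U_n$ is

$$
w_n(x)=1-\tfrac32nx+\tfrac9{32}n(n-1)x^2 .
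$$

**Triangular structure.** In the transformed Hessian, $U_n$ enters the entries as follows:

- graviton–graviton entries, at order $n$ in the background;
- mixed entries, at order $n-1$;
- fermion–fermion entries, at order $n-2$.

The only other background-dependent entry is $\mathcal V$, which has order two. The free propagator is block diagonal.

Now expand the logarithm in Eq. (2.2). A single mixed insertion has zero trace. A single fermion–fermion insertion is odd in $p$ and vanishes. Thus $U_n$ does not contribute below order $n$. At order $n$ it contributes only through a single graviton–graviton insertion, or through a fermion bubble with one $U_4$. Terms without $U$ are powers of $\mathcal V$ and start at order four. This proves the form of Eqs. (3.2) and (3.3), and shows that no mass term is generated.

**Coefficients.** The single insertions give

$$
gL_n=-\tilde\partial_t\int\!\frac{\mathrm d^4p}{(2\pi)^4}\Big[\frac{40\pi G_N}{P^2-2\Lambda}+\frac{16\pi G_N\,w_n(x)}{3P^2-4\Lambda}\Big].
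$$

Only the ball $|p|<k$ contributes, and its measure is $v_4k^4$. Inside it, $\tilde\partial_tP^2=2k^2$ and $\tilde\partial_tx=-x$. The averages over the ball are $\langle x\rangle=4/5$ and $\langle x^2\rangle=2/3$. Hence

$$
L_n=\frac5{2\pi z^2}+\frac{3\langle w_n\rangle}{\pi(2z+1)^2}+\frac{\langle xw_n'\rangle}{2\pi(2z+1)},
$$

with

$$
\langle w_n\rangle=\frac{15n^2-111n+80}{80},\qquad \langle xw_n'\rangle=\frac{3n(5n-21)}{40}.
$$

This is Eq. (3.4).

The term with two insertions of $\mathcal V$ is $-\frac14\tilde\partial_t\int_p\mathrm{tr}\,\mathcal V^2/(P^2-2\Lambda)^2$. The angular average of $J_\perp^2$ is $\frac34J^2$. In dimensionless form the term therefore equals

$$
10\pi^2g^2\cdot\frac34\cdot\frac23\,v_4\cdot\Big(-\frac4{z^3}\Big)J^2=-\frac{5g^2}{8z^3}J^2 .
$$

## B The fermion bubble and its spectrum

We express the bubble as a two-body operator on the space of composite operators. Kehrein, Wegner and Pismak used this idea for scalar theories [19].

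**The bubble.** Repeated indices are summed, $\epsilon_{12}=1$, and $\partial_{i\alpha}$, $\bar\partial_{i\dot\alpha}$ are left derivatives with respect to $\psi_{i\alpha}$, $\bar\psi_{i\dot\alpha}$. With $\sigma_\mu=(1,-\mathrm i\vec\sigma)$ and $\bar\sigma_\mu=(1,\mathrm i\vec\sigma)$, we have $(\sigma_\mu)_{\alpha\dot\alpha}(\sigma_\mu)_{\beta\dot\beta}=2\epsilon_{\alpha\beta}\epsilon_{\dot\alpha\dot\beta}$, and likewise for $\bar\sigma$. The propagator $G(p)=-\sigma\cdot P/P^2$ obeys

$$
\int_pG_{\alpha\dot\alpha}(p)\,G_{\beta\dot\beta}(-p)=-\tfrac12\epsilon_{\alpha\beta}\epsilon_{\dot\alpha\dot\beta}\int_p\frac1{P^2},\qquad \tilde\partial_t\int_p\frac1{P^2}=-2v_4k^2 .
$$

Since $G$ is odd, one contraction between vertices 1 and 2 acts as $-G_{\alpha\dot\alpha}\mathcal D_{\alpha\dot\alpha}$, where

$$
\mathcal D_{\alpha\dot\alpha}=\partial^{(1)}_{i\alpha}\bar\partial^{(2)}_{i\dot\alpha}-\partial^{(2)}_{i\alpha}\bar\partial^{(1)}_{i\dot\alpha}.
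$$

The bubble is the double contraction in $-\frac12\langle(\int U)^2\rangle$. Its $\tilde\partial_t$ derivative is $v_4\mathcal B(u,u)$, with

$$
\mathcal B(u,u')=-\tfrac14\,\epsilon_{\alpha\beta}\epsilon_{\dot\alpha\dot\beta}\,\mathcal D_{\alpha\dot\alpha}\mathcal D_{\beta\dot\beta}\;u(1)\,u'(2)\Big|_{1=2}. \tag{B.1}
$$

**The operator $\mathcal K$.** Define

$$
S_{ij}=\epsilon_{\alpha\beta}\psi_{i\alpha}\psi_{j\beta},\qquad \bar S_{ij}=\epsilon_{\dot\alpha\dot\beta}\bar\psi_{i\dot\alpha}\bar\psi_{j\dot\beta},\qquad M_{\dot\alpha\alpha}=\bar\psi_{i\dot\alpha}\psi_{i\alpha}.
$$

Then $J^2=-2\bar S_{ij}S_{ij}$. We use the Fock inner product, in which monomials are orthonormal and each derivative is adjoint to multiplication by its field. Thus $S_{ij}^\dagger=\epsilon_{\alpha\beta}\partial_{j\beta}\partial_{i\alpha}$ and $M^\dagger_{\dot\alpha\alpha}=\partial_{i\alpha}\bar\partial_{i\dot\alpha}$. Differentiation gives

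$$
S_{ij}^\dagger J^2=-8\bar S_{ij},\qquad \bar S_{ij}^\dagger J^2=-8S_{ij},\qquad
\partial_{i\alpha}\bar\partial_{j\dot\beta}J^2=4\epsilon_{\alpha\gamma}\epsilon_{\dot\beta\dot\gamma}\big(\delta_{ij}M_{\dot\gamma\gamma}+\bar\psi_{i\dot\gamma}\psi_{j\gamma}\big).
$$

The differential operator in Eq. (B.1) expands to

$$
\epsilon\epsilon\,\mathcal D\mathcal D=-S^{\dagger(1)}_{ij}\bar S^{\dagger(2)}_{ij}-\bar S^{\dagger(1)}_{ij}S^{\dagger(2)}_{ij}-2\epsilon_{\alpha\beta}\epsilon_{\dot\alpha\dot\beta}\big(\partial_{i\alpha}\bar\partial_{j\dot\beta}\big)^{(1)}\big(\bar\partial_{i\dot\alpha}\partial_{j\beta}\big)^{(2)}.
$$

On operators of type $(a,b)$ we obtain

$$
\mathcal K=-4S_{ij}S_{ij}^\dagger-4\bar S_{ij}\bar S_{ij}^\dagger+4ab+4\mathcal E,\qquad \mathcal E=M_{\dot\alpha\alpha}M_{\dot\alpha\alpha}^\dagger\ge0. \tag{B.2}
$$

Let $t_{\alpha\beta}=\psi_{i\alpha}\partial_{i\beta}$. Expanding the product of the two epsilon symbols gives

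$$
S_{ij}S_{ij}^\dagger=a(a+1)-t_{\alpha\beta}t_{\beta\alpha}.
$$

On a Lorentz scalar, $t_{\alpha\beta}=\frac a2\delta_{\alpha\beta}$, so $S_{ij}S_{ij}^\dagger=a(a+2)/2$. In the same way, $\bar S_{ij}\bar S_{ij}^\dagger=b(b+2)/2$. Inserting these into Eq. (B.2) proves Eq. (3.6).

**The spectrum of $\mathcal E$.** The generators of $\mathrm U(N)$ are $E_{ij}+\bar E_{ij}$, with $E_{ij}=\psi_{i\alpha}\partial_{j\alpha}$ and $\bar E_{ij}=-\bar\psi_{j\dot\alpha}\bar\partial_{i\dot\alpha}$. Since $E_{ij}\bar E_{ji}=-\mathcal E$, we can write $\mathcal E$ in terms of quadratic Casimirs:

$$
2\mathcal E=C_\psi+C_{\bar\psi}-C_{\rm total}.
$$

For a highest weight $\mu$, the Casimir is $C=\sum_i\mu_i(\mu_i+N+1-2i)$. A column of height $h$ contributes $h(N+1-h)$ if it is the first column and $h(N+3-h)$ if it is the second. The negative entries of a weight contribute in the same way.

The factors have column heights $(r,r)$ and $(s,s)$. The weight (2.1) has heights $(r-l,r-j)$ in its positive part and $(s-l,s-j)$ in its negative part. Subtracting gives

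$$
\mathcal E=j(N-r-s+j+3)+l(N-r-s+l+1),
$$

which proves Eq. (3.7).

## C Comparison with earlier results

The derivations above do not use the beta functions of [8], which therefore provide independent checks. In the notation of that paper, $c=c_{qq}=-c_A$.

- For $n=4$ we have $\langle w_4\rangle=-31/20$ and $\langle xw_4'\rangle=-3/10$, so
$$
L_4=\frac5{2\pi(1-2\lambda)^2}-\frac{93}{20\pi(3-4\lambda)^2}-\frac3{20\pi(3-4\lambda)}.
$$
This is the function $L(\lambda)$ of [8]. The coefficient $-5/(8z^3)$ in Eq. (3.2) is its $I(\lambda)$.
- For $N=4$ and $g=0$, Eq. (3.8) has a second root, $y=-1/6$, i.e., $c\approx-52.6$. The four exponents $-2-\kappa_Ry$ are then $2$, $-2/3$, $-14/3$ and $-10$. These are the values tabulated in [8] for fixed point 12.
- For $N=4$, $g_W$ agrees with the collision boundary in App. D of [8] if the square root there is taken with a negative sign. With a positive sign, the printed expression is negative in its stated range.
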